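\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\def\Wr{\mathrm{Wr}}
\def\id{\mathrm{id}}

\begin{document}
\title{On the exactness of intrinsic periodicity for interacting relativistic bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when intrinsic time periodicity, proposed by Dolce as a semi-classical quantization condition, holds exactly for a boson confined by a static modulation of its Compton period. We require that all classical orbits have the same period $T$ and that the full Klein-Gordon spectrum be $E_n=(n+\mu)h/T$, at the physical value of $h$. In one spatial dimension we determine all the possible values of the mass and of $\mu$. At the smallest $\mu$ the background must be anti-de Sitter space. For every other allowed value we construct exact solutions with arbitrarily many free parameters, beyond the known P\"oschl-Teller family. They extend to four-dimensional space-times.
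\end{abstract}

\section{Introduction}

In this paper we show that periodicity in time is an exact quantization condition for a class of relativistic interactions which no finite number of parameters can exhaust. The condition goes back to de Broglie's internal clock \cite{dB}. Dolce \cite{D12,D11} has formulated it through Periodic Boundary Conditions (PBCs) on a bosonic field, which give the harmonic spectrum $E_nT=nh$, possibly shifted by a twist. For interacting systems he passes to a Bohr-Sommerfeld rule and obtains a formal, semi-classical correspondence with quantum mechanics \cite{D12,Dg}; see \cite{D23} for a later discussion of canonical quantization. We ask when the harmonic spectrum is the true spectrum of the interacting wave equation, with $T$ the true classical period.

We set $\hbar=c=1$, choose the unit of length so that $T=2\pi$, and start with one spatial dimension. A static scalar interaction gives the boson a local squared mass $V(x)$, \emph{i.e.} a local Compton period $2\pi/\sqrt{V(x)}$. The classical Hamiltonian and the Klein-Gordon equation are
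\begin{equation}
H=\sqrt{p^2+V(x)}\,,\qquad \left(\partial_t^2-\partial_x^2+V(x)\right)\Phi=0\,.\label{KG}
\end{equation}
Equivalently, a boson of constant mass $M$ moves in the metric $M^{-2}V(x)(dt^2-dx^2)$.

We call $V$ a \emph{well} if it is a positive $C^1$ function on an open interval, tends to infinity at both ends, and has a single critical point. Its minimum is denoted by $m^2$. Its energies $E_0<E_1<\dots$ are the square roots of the eigenvalues of the Friedrichs realization of $-\partial_x^2+V$. A well is \emph{isochronous} if every classical orbit with $H>m$ has period $2\pi$. It is \emph{exactly cyclic}, with offset $\mu$, if in addition
\begin{equation}
E_n=n+\mu\,,\qquad n=0,1,2,\dots\label{harm}
\end{equation}
In this case time can be made compact without discarding any classical motion or any quantum state. Positive frequency solutions acquire the twist $e^{-2\pi i\mu}$ in one period, and the PBCs are strict when $\mu$ is an integer.

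Each of the two properties is flexible on its own. Isochronous wells are obtained by shearing \cite{ACMP}, and isospectral potentials by inverse spectral theory \cite{PTr}. The difficulty is to have both. In the non-relativistic problem, Nieto and Gutschick \cite{NG} showed that the two properties are inequivalent. Dorignac \cite{Dor} and Asorey \emph{et al.} \cite{ACMP} computed the corrections of order $\hbar^2$ by which a shear generally destroys the equal spacing. The known examples with both properties are the harmonic and isotonic oscillators, which are also the only rational isochronous potentials \cite{CV}. Their relativistic counterparts are anti-de Sitter (AdS) space \cite{AIS} and the P\"oschl-Teller wells \cite{PT}. The closest work we know is that of Evnin, Demirchian and Nersessian \cite{EDN}, who obtain space-times with evenly spaced frequencies from these wells and from superintegrable systems. Their examples form explicit finite-parameter families. For given $m$ and $\mu$ there is at most one P\"oschl-Teller well up to reflection, and we know of no other exactly cyclic well in the literature.

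We prove the following statements for every $m>0$.

\medskip\noindent
(A) \emph{An exactly cyclic well with minimum $m^2$ and offset $\mu$ exists if and only if}
\begin{equation}
\tfrac12+\sqrt{m^2+\tfrac14}\;\le\;\mu\;<\;\tfrac34+\sqrt{m^2+\tfrac1{16}}\,.\label{window}
\end{equation}
(B) \emph{At the lower end of (\ref{window}) the well is, up to translation, the AdS well $m^2/\sin^2x$.}

\smallskip\noindent
(C) \emph{Let $\mu$ lie strictly inside (\ref{window}), and let $N$ and $r$ be any positive integers. Then there is a family $V_a$ of distinct exactly cyclic wells of class $C^r$, all with this $m$ and this $\mu$, parametrized continuously by $a$ in a ball about the origin of $\mathbb R^N$.}
\medskip

Statement (C) is the main result. The leading form of the new wells is given in (\ref{final}). As in Guillemin's construction of Zoll surfaces \cite{Gu}, we find the infinitesimal deformations and then prove that they extend to exact ones. The mechanism here is the asymmetry of the well. Isochronism forces its two walls to move together, but the spectrum is less sensitive to the steeper wall, by a factor $q<1$ in a suitable norm. The spectral error produced by one wall can therefore be removed with the other, and the successive corrections converge.

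\section{Compact time and confining interactions}

We first describe the isochronous wells and prove (A) and (B). Let $x_-(y)<x_+(y)$ be the solutions of $V(x)=y$, and let $w=x_+-x_-$ be the width of the well. The period at energy $E$ is $2E\int_{m^2}^{E^2}(E^2-y)^{-1/2}dw(y)$. By Abel inversion the periods determine $w$, and direct integration gives the period $2\pi$ for $m^2/\sin^2x$. Hence a well is isochronous if and only if
\begin{equation}
w(y)=2\arccos(m/\sqrt y)\,.\label{width}
\end{equation}
Its interval then has length $\pi$, and we take it to be $(0,\pi)$. Since $\oint p\,dx=2\pi(E-m)$, the phase $ET-\oint p\,dx$ of the internal clock is $2\pi m$ on every orbit. Thus $m$ is the number of Compton cycles in one period.

The P\"oschl-Teller well with $0<\alpha\le\beta$ is
\begin{equation}
V_0(x)=\frac{\alpha^2}{4\sin^2(x/2)}+\frac{\beta^2}{4\cos^2(x/2)}\,,\qquad m=\frac{\alpha+\beta}2\,.\label{V0}
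\end{equation}
Its turning points are $x_\pm=\arccos\frac{\beta-\alpha}{2\sqrt y}\pm\arccos\frac m{\sqrt y}$, so it is isochronous. Put $\nu=\sqrt{\alpha^2+1/4}$ and $\rho=\sqrt{\beta^2+1/4}$. Its energies $k_n$ and normalized modes $\psi_n$ are \cite{PT}
\begin{equation}
k_n=n+\mu\,,\quad \mu=\frac{1+\nu+\rho}2\,,\quad
\psi_n\propto\sin^{\nu+\frac12}\!\frac x2\,\cos^{\rho+\frac12}\!\frac x2\;P_n^{(\nu,\rho)}(\cos x)\,.\label{modes}
\end{equation}
As $\alpha$ decreases from $m$ to $0$ with $\beta=2m-\alpha$, the offset increases through the whole of (\ref{window}). This proves existence in (A). For necessity we show that \emph{the lowest energy $E_0$ of every isochronous well lies in the range (\ref{window})}. Let $\psi>0$ be its ground state.

The lower bound follows from the usual Faber-Krahn argument. By (\ref{width}), $V$ is equimeasurable with $m^2/\sin^2x$. Replace $V$ by this function and $\psi$ by its symmetric decreasing rearrangement $\psi^*$ about $\pi/2$. Neither $\int\psi'^2$ nor $\int V\psi^2$ increases, which gives the bound. In case of equality $\psi^*$ is the AdS ground state, a multiple of $(\sin x)^{E_0}$, and $\int\psi'^2=\int(\psi^*)'^2$. The Brothers-Ziemer theorem \cite{BZ} states that the latter equality makes $\psi$ a translate of $\psi^*$ whenever $(\psi^*)'\ne0$ almost everywhere on its support. Thus $\psi=\psi^*$ and $V=E_0^2+\psi''/\psi=m^2/\sin^2x$. This proves (B).

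For the upper bound define the following functions of $y>m^2$:
\[
z=y-E_0^2\,,\qquad \eta_\pm=\mp\frac{\psi'}{\psi}(x_\pm)\,,\qquad \eta=\frac{\eta_+\eta_-+z}{\eta_++\eta_-}\,.
\]
The denominator is positive. Indeed, if $z\ge0$, then $\psi$ is convex outside $(x_-,x_+)$ and vanishes at $0$ and $\pi$, so both $\eta_\pm$ are positive. If $z<0$, then $(\log\psi)''<0$ on $(x_-,x_+)$, and $\eta_++\eta_-$ is minus its integral.

The Riccati equation gives $d\eta_\pm/dy=|x_\pm'|(\eta_\pm^2-z)$. Moreover $\eta^2-z=(\eta_+^2-z)(\eta_-^2-z)/(\eta_++\eta_-)^2$. Taking $w\in(0,\pi)$ as the variable, so that $y=m^2/\cos^2(w/2)$, we find
\[
\frac{d\eta}{dw}=\eta^2-z+\frac{dy/dw}{\eta_++\eta_-}\,.
\]
For real $f\in C_c^\infty(0,\pi)$ the inequality $\int(f'+\eta f)^2dw\ge0$ therefore reads
\[
\int_0^\pi\left[f'^2+\Big(\frac{m^2}{\cos^2(w/2)}-E_0^2\Big)f^2\right]dw\;\ge\;\int_0^\pi\frac{dy/dw}{\eta_++\eta_-}\,f^2\,dw\,.
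\]
By Fatou's lemma this extends to the ground state of (\ref{V0}) with $\alpha=0$, $\beta=2m$ and a Dirichlet wall at the origin. Its energy is $\frac34+\sqrt{m^2+1/16}$, and the right-hand side is strictly positive. This completes the proof of (A).

In particular, strict PBCs are possible precisely for
\begin{equation}
(\mu-1)(\mu-\tfrac12)<m^2\le\mu(\mu-1)\,,\qquad\mu=2,3,\dots\label{integer}
\end{equation}
This has a direct meaning for the quantized field. In a general well, PBCs retain only the modes of integer frequency. The equal-time commutator $[\Phi(x),\partial_t\Phi(x')]$ is then $i$ times the kernel of the projection on those modes. In an exactly cyclic well with integer $\mu$ no mode is lost. The commutator is $i\delta(x-x')$, and the Wightman functions on compact time are those of the ordinary theory.

\section{Quantum response}

We now turn to (C), and study how the spectrum responds to a deformation $V=V_0+F'$. The values $\alpha<\beta$ are fixed by $m$ and $\mu$. Constants $C$ may depend on these values, on $r$ and on $N$. We use the coordinates
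\[
u=\log\tan\frac x2\,,\qquad \ell=\log\frac\beta\alpha\,,\qquad v=u+\frac\ell2\,,\qquad D=\partial_v=\sin x\,\partial_x\,.
\]
Then $V_0=m^2+\alpha\beta\sinh^2v$, so the reflection $f^-(v)=f(-v)$ exchanges the two turning points of each orbit. We regard functions as depending on $x$ or $v$ as convenient; primes on them denote $\partial_x$.

Let $H^r$ be the Sobolev space on the $v$-line. Let $X^r$ and $X_+^r$ be the Hilbert spaces with norms
\[
\|F\|_r^2=\sum_{j\le r}\int_0^\pi|D^jF|^2dx\,,\qquad \|f\|_{+,r}^2=\sum_{j\le r}\int_{\mathbb R}|D^jf|^2e^{-v}dv\,.
\]
Since $dx=\sin x\,dv$ and $\sin x$ is comparable to $e^{-|v|}$, we have $X^r=(\sin x)^{-1/2}H^r=X_+^r+(X_+^r)^-$. The operator $P=D^2-1$ is an isomorphism $X^{r+2}\to X^r$ and $X_+^{r+2}\to X_+^r$. Its inverse is convolution with $-\frac12e^{-|v|}$.

For sequences we use the space $Y^r$ with squared norm $\sum_{j\le r}\sum_n|k_n^j\Delta^jc_n|^2$, where $\Delta$ is the forward difference. Smooth cutoffs show that finite sequences are dense in $Y^r$ and that $C_c^\infty(0,\pi)$ is dense in $X^r$. Hilbert's inequality says that the kernel $(1+kx)^{-1}$ is bounded on $L^2(0,\infty)$. By monotonicity in $k$ it gives
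\begin{equation}
\sum_n\Big(\int_0^\pi\frac{|f|\,dx}{1+k_n\sin x}\Big)^2\le C\|f\|_0^2\,.\label{HH}
\end{equation}

Twice the first-order shift of the $n$-th energy is
\[
(LF)_n=\int_0^\pi F'g_n\,dx=-\int_{\mathbb R}F\,Dg_n\,du\,,\qquad g_n=\psi_n^2/k_n\,.
\]
All these shifts are controlled by one formula. For $|\mathrm{Re}\,s|\le1$,
\begin{equation}
\hat g_n(s)\equiv\int_{\mathbb R}g_ne^{su}du=\Omega(s)W_n(s)\,,\qquad
\Omega(s)=\frac{\Gamma(\nu+\frac{1+s}2)\,\Gamma(\rho+\frac{1-s}2)}{\Gamma(\nu+1)\,\Gamma(\rho+1)}\,,\label{wilson}
\end{equation}
where
\[
W_n(s)={}_4F_3\big(-n,\,n+2\mu,\,\tfrac{1+s}2,\,\tfrac{1-s}2;\ 1,\,\nu+1,\,\rho+1;\ 1\big)\,.
\]
This is the Wilson polynomial in $-s^2/4$ with parameters $(\frac12,\frac12,\nu+\frac12,\rho+\frac12)$, normalized by $W_n(\pm1)=1$. What matters is that $W_n$ is even and $\Omega$ does not depend on $n$. Transforms of classical wave functions and of their products are known to produce such polynomials \cite{Ko,CMOS}. We derive (\ref{wilson}) from a difference equation, in the manner of \cite{CMOS}.

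By (\ref{modes}) and the beta integral, $W=\hat g_n/\Omega$ is a polynomial. The square of a mode satisfies $g_n'''=4(V_0-k_n^2)g_n'+2V_0'g_n$. Multiply by $e^{su}$ with $s$ imaginary and integrate by parts over $(0,\pi)$. There are no boundary terms, since $\nu,\rho>\frac12$, and we obtain
\begin{multline*}
(s+1)\Big[\rho^2-\frac{(s+1)^2}4\Big]\hat g_n(s+2)+(s-1)\Big[\nu^2-\frac{(s-1)^2}4\Big]\hat g_n(s-2)\\
=s\Big[4k_n^2+\frac{s^2}2-\alpha^2-\beta^2\Big]\hat g_n(s)\,.
\end{multline*}
With $B(s)=(s+1)(s+1+2\nu)(s+1+2\rho)/(16s)$ this becomes
\[
B(s)[W(s+2)-W(s)]+B(-s)[W(s-2)-W(s)]=n(n+2\mu)W(s)\,,
\]
which is the difference equation of $W_n$ \cite[\S9.1]{KLS}. Comparing leading terms, a polynomial solution of degree $d$ has $\frac d2(\frac d2+2\mu)=n(n+2\mu)$, so $d=2n$. The polynomial solution is therefore unique up to a factor. The Feynman-Hellmann formula gives $\int\psi_n^2e^{-u}du=2\,\partial k_n^2/\partial(\alpha^2)=k_n/\nu$. Since $\Omega(-1)=1/\nu$, the factor is one and (\ref{wilson}) follows.

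We can now compare the two walls. From (\ref{wilson}),
\begin{equation}
Le^{-sv}=-\mathcal M(s)\,Le^{sv}\,,\qquad \mathcal M(s)=e^{-s\ell}\,\Omega(-s)/\Omega(s)\,.\label{M}
\end{equation}
The function $\mathcal M$ is analytic in the strip $0\le\mathrm{Re}\,s\le1$, and bounded there by Stirling's formula. On the edges,
\[
|\mathcal M(i\xi)|=1\,,\qquad
|\mathcal M(1+i\xi)|^2=\frac{\alpha^2}{\beta^2}\,\frac{4\rho^2+\xi^2}{4\nu^2+\xi^2}\le\frac{4+\beta^{-2}}{4+\alpha^{-2}}\equiv q^4<1\,.
\]
The three lines theorem gives $|\mathcal M|\le q$ on $\mathrm{Re}\,s=\frac12$. Functions in $X_+^r$ are Fourier superpositions of the $e^{sv}$ on this line. Hence $\mathcal M$ acts on $X_+^r$ as a multiplier, which preserves real functions, and
\begin{equation}
Lf^-=-L\mathcal Mf\,,\qquad \|\mathcal Mf\|_{+,r}\le q\,\|f\|_{+,r}\,.\label{contr}
\end{equation}
That is, \emph{to first order a deformation of the steep wall has the same effect as a strictly smaller deformation of the other wall}. Take a smooth step $\zeta(v)$, equal to $0$ for $v<-1$ and to $1$ for $v>1$. Then
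\begin{equation}
\Pi F=\zeta F-\mathcal M\big[((1-\zeta)F)^-\big]\label{Pi}
\end{equation}
defines a bounded map $X^r\to X_+^r$ with $L\Pi=L$.

Formula (\ref{M}) also gives the infinitesimal deformations. We have $\mathcal M(i\xi)=e^{-i\Theta(\xi)}$, where
\[
\Theta(\xi)=\ell\xi+2\arg\Gamma\big(\nu+\tfrac{1+i\xi}2\big)-2\arg\Gamma\big(\rho+\tfrac{1+i\xi}2\big)=\ell\xi+O(1)
\]
is the continuous branch with $\Theta(0)=0$. Let $\xi_j$ be the least positive solution of $\Theta(\xi)=2\pi j$, for $j\ge1$. Then \emph{the even functions}
\begin{equation}
h_a=-\sum_{j=1}^N\frac{a_j}{\xi_j}\cos\xi_jv\qquad\text{\emph{satisfy}}\qquad Lh_a=0\,.\label{ha}
\end{equation}

Next we show that any sequence of shifts in $Y^r$ can be produced: \emph{there is a real linear map $R$, bounded from $Y^r$ to $X^r$ for every even $r\ge0$, with $LR=1$.} Through (\ref{wilson}), the orthogonality and recurrence relations of the Wilson polynomials \cite[\S9.1]{KLS} read
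\begin{gather}
\int_{\mathbb R}\xi\tanh\frac{\pi\xi}2\;\hat g_n(i\xi)\,\overline{\hat g_{n'}(i\xi)}\,d\xi=\frac{2\delta_{nn'}}{k_n}\,,\label{orth}\\
P\psi_n^2=d_n(g_{n+1}-g_n)-d_{n-1}(g_n-g_{n-1})\,,\label{rec}
\end{gather}
where $d_n=2(n+1)(n+2\mu)(n+\nu+1)(n+\rho+1)/(2k_n+1)$ and $d_{-1}=0$.

Let $\mathcal T$ be principal value convolution with $1/\sinh v$. It annihilates constants and multiplies $e^{sv}$ by $-\pi\tan(\pi s/2)$. This factor has modulus $\pi$ on $\mathrm{Re}\,s=\pm\frac12$, so $\mathcal T$ is bounded on $X^0$. For finite sequences put
\[
Rc=\mathcal T\sum_nc_n\big(\psi_n^2-1/\pi\big)\,.
\]
The Fourier symbol of $D\mathcal T$ is $\pi\xi\tanh(\pi\xi/2)$, so (\ref{orth}) gives $LRc=c$. The uniform estimates for Jacobi polynomials \cite[Theorems 7.32.2 and 8.21.13]{Sz} give
\[
\pi\psi_n^2-1=\cos\big(2k_nx-(\nu+\tfrac12)\pi\big)+O\big((1+k_n\sin x)^{-1}\big)\,.
\]
The functions $e^{2ik_nx}$ are orthogonal on $(0,\pi)$, and the error is controlled by the dual of (\ref{HH}). Hence $R:Y^0\to X^0$ is bounded. By (\ref{rec}),
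\[
R=P^{-1}RJ\,,\qquad (Jc)_n=(d_n\Delta c_n-d_{n-1}\Delta c_{n-1})/k_n\,.
\]
Since $d_n$ is a rational function of $n$ of degree three at infinity, $J$ is bounded from $Y^r$ to $Y^{r-2}$. Induction on $r$ and density prove the claim.

It remains to control the exact spectral condition. Let $r\ge2$ and allow $F\in X^r$ to be complex. Let $\phi$ and $\chi$ solve $-\phi''+V\phi=k^2\phi$, with $\phi\sim(kx)^{\nu+1/2}$ at $0$ and $\chi\sim(k(\pi-x))^{\rho+1/2}$ at $\pi$. Since $\int|F'|\sin x\,dx\le C\|F\|_1$, the Volterra construction recalled below shows that they exist and are entire in $F$.

For $F=0$, $\phi$ is proportional to $k^{\nu+1/2}\psi_0\;{}_2F_1(\mu-k,\mu+k;\nu+1;\sin^2\frac x2)$. Gauss's formula at $x=\pi$ then gives the Wronskian
\[
\Wr(k;0)=k\,\gamma(k)\sin\pi(k-\mu)\,,\qquad \gamma(k)=\mathrm{const}\cdot k^{2\mu-1}\frac{\Gamma(k+1-\mu)}{\Gamma(k+\mu)}\,,
\]
with a real nonzero constant. Define
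\[
\mathcal E_n(F)=\frac{2(-1)^{n+1}}{\pi k_n\gamma(k_n)}\,\Wr(k_n;F)\,.
\]
For real $F$ this is real, and $\mathcal E_n(F)=0$ implies that $k_n$ is an energy of $V$. The first variation of the Wronskian at $F=0$, $k=k_n$ is a multiple of $\int\delta V\psi_n^2dx$. The multiple is found by taking $\delta V$ constant, which merely shifts $k^2$. The result is $d\mathcal E(0)=L$.

We claim that \emph{the remainder $\mathcal N(F)=\mathcal E(F)-LF$ belongs to $Y^r$, and that near the origin of $X^r$}
\begin{equation}
\|\mathcal N(F)-\mathcal N(\tilde F)\|_{Y^r}\le C\big(\|F\|_r+\|\tilde F\|_r\big)\|F-\tilde F\|_r\,.\label{quad}
\end{equation}
To prove this, first take $F\in C_c^\infty(0,\pi)$ with $\|F\|_r\le1$. For $k\ge\mu$ put $\mathfrak d=k\partial_k$ and
\[
\omega(k)=\frac1k+\sum_{j\le r}\int_0^\pi\frac{|D^jF|\,dx}{1+k\sin x}\,.
\]
This function is decreasing and uniformly bounded, and $\sum_n\omega(k_n)^2\le C$ by (\ref{HH}). Call $A(k;F)$ \emph{admissible} if it is holomorphic in $F$ and, uniformly in $k$ and $F$,
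\begin{equation}
A=A_\infty+O(\omega)\,,\qquad \mathfrak d^jA=O(\omega)\quad(0<j<r)\,,\qquad \mathfrak d^rA=\Lambda_k(F)+O(\omega)\,.\label{adm}
\end{equation}
Here $A_\infty$ is a constant and $\Lambda_k$ is linear, with $|\Lambda_k(F)|\le C\|F\|_r$. By the Leibniz rule admissible functions form an algebra. By Stirling's expansion it contains $1/\gamma$. We shall express the Wronskian through admissible scattering data.

Choose a smooth $\zeta_L(x)$ equal to $1$ for $x\le2\pi/3$ and to $0$ for $x\ge3\pi/4$, and put $\zeta_R(x)=\zeta_L(\pi-x)$. In the variable $z=kx$, the half-line equation with potential $\zeta_LV$ is
\[
-\partial_z^2\varphi+\big(\alpha^2z^{-2}+U\big)\varphi=\varphi\,,\qquad U=U_k(z)=k^{-2}\big(\zeta_LV-\alpha^2x^{-2}\big)\big|_{x=z/k}\,.
\]
We recall the standard Volterra theory for a general $U$ in $\mathcal B=L^1(\mathbb R_+,\sigma\,dz)$, where $\sigma=z/(1+z)$ \cite[Ch.~12]{Ne}. The Bessel Green function is bounded by $C\sigma(z_>)^{1/2+\nu}\sigma(z_<)^{1/2-\nu}$, and a derivative in $z$ costs a factor $C/\sigma(z)$. Iteration yields the regular solution $\varphi_U\sim z^{\nu+1/2}$ and the Jost solutions $e_U^\pm\sim e^{\pm iz}$. The four functions
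\[
\sigma^{-\frac12-\nu}\varphi_U\,,\qquad\sigma^{\frac12-\nu}\partial_z\varphi_U\,,\qquad\sigma^{\nu-\frac12}e_U^\pm\,,\qquad\sigma^{\nu+\frac12}\partial_ze_U^\pm
\]
have expansions in $U$ whose $j$-th terms are bounded by $C(C\|U\|_{\mathcal B})^j/j!$. Thus the Jost functions $\mathcal J^\pm(U)=\Wr(e_U^\pm,\varphi_U)$ and the map $U\mapsto\partial_z(\varphi_Ue_U^\pm)\in L^\infty$ are entire, with derivatives bounded on bounded sets. Moreover $d\mathcal J^\pm(U)[\delta U]=\int\delta U\,\varphi_Ue_U^\pm\,dz$.

Applying $\mathfrak d$ to $U_k$ amounts to applying $-2-x\partial_x$ to $\zeta_LV-\alpha^2x^{-2}$. Also
\[
\|k^{-2}f(\cdot/k)\|_{\mathcal B}=\int_0^\infty\frac{x|f(x)|}{1+kx}\,dx\,.
\]
The fixed term $\zeta_LV_0-\alpha^2x^{-2}$ is smooth at $0$ and equals $-\alpha^2x^{-2}$ for large $x$, so it contributes $O(1/k)$ at every order. It follows that $\|\mathfrak d^jU_k\|_{\mathcal B}\le C\omega$ for $j<r$. At order $r$ we use
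\[
(-2-x\partial_x)^r(\zeta_LF')=F_r'-(-2-x\partial_x)^r(\zeta_L'F)\,,\qquad F_r=(-1-x\partial_x)^r(\zeta_LF)\,.
\]
The term with $\zeta_L'$ contributes $O(1/k)$, and $\|F_r\|_{L^1}\le C\|F\|_r$. The chain rule and one integration by parts give
\[
\mathfrak d^r\mathcal J^\pm(U_k)=-\int F_r(x)\,\partial_z(\varphi_{U_k}e_{U_k}^\pm)(kx)\,dx+O(\omega)\,.
\]
Replacing $U_k$ by $0$ in this integral costs $O(\omega)$ and leaves a bounded linear functional of $F$. Hence $\mathcal J^\pm(U_k)$ is admissible.

The same holds at the right end for $\zeta_RV$. It also holds for the entries of the transfer matrix of the compactly supported potential $\zeta_L\zeta_RV$. In that case the argument applies with no centrifugal term, with $\sigma=1$, and with $e^{\pm iz}$ as initial data for $\varphi_U$.

We now join the three pieces. Continue $\phi$ from $x=\pi/2$ to $x>3\pi/4$ with the potential $\zeta_LV$, and then back to $x<\pi/4$ with $\zeta_L\zeta_RV$. These potentials agree for $x\ge\pi/2$, so the Cauchy data at $\pi/2$ are unchanged. The result is a combination of $e^{\pm ikx}$ with admissible coefficients, because the transfer matrix has determinant one. Continuing $\chi$ to $x<\pi/4$ with $\zeta_RV$ gives a combination of $e^{\pm ik(\pi-x)}$ with admissible coefficients. For $x\le\pi/2$ the two continuations solve the same equation, so
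\[
\Wr(k;F)=k\big(e^{i\pi k}A_++e^{-i\pi k}A_-\big)
\]
with $A_\pm$ admissible. Since $e^{\pm i\pi k_n}=(-1)^ne^{\pm i\pi\mu}$, we conclude that $\mathcal E_n(F)=A(k_n;F)$ for a single admissible $A$.

By Cauchy's formula, $\mathcal N_n(F)$ is the value at $k_n$ of
\[
A(k;F)-\frac1{2\pi}\int_0^{2\pi}(1+e^{-i\theta})\,A(k;e^{i\theta}F)\,d\theta\,.
\]
Both $A_\infty$ and $\Lambda_k$ cancel in this expression, and $\omega$ is unchanged by $F\to e^{i\theta}F$. Its $\mathfrak d$-derivatives of orders $0,\dots,r$ are therefore $O(\omega)$. Thus $|k_n^j\Delta^j\mathcal N_n|\le C\omega(k_n)$ for $j\le r$, and $\|\mathcal N(F)\|_{Y^r}\le C$. Density and Fatou's lemma extend this bound to the unit ball of $X^r$. A bounded map into $Y^r$ with holomorphic components is holomorphic. Since $\mathcal N$ vanishes to second order at $0$, Cauchy's estimates give (\ref{quad}).

\section{Geometrodynamics of the shear}

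We now impose isochronism exactly, by a shear of the spatial coordinate \cite{ACMP}. Let $r\ge2$, and let $G\in X^{r+2}$ be real, small and even in $v$. Put
\[
\tau=\sin^3x\;V_0'\,,\qquad S=-\frac{DG}{DV_0}\,,\qquad b=\frac S{\sin x}=-\frac{\sin x\;DG}\tau\,.
\]
The function $\tau$ is smooth on $[0,\pi]$. Its only zero is a simple one at $v=0$, where $DG$ also vanishes. By Hardy's inequality, division by $\tau$ costs one derivative. Therefore
\begin{equation}
(\sin x)^{-1/2}b\in H^r\,,\qquad(\sin x)^{-1/2}\tau b\in H^{r+1}\,,\label{b}
\end{equation}
with norms at most $C\|G\|_{r+2}$. In particular $b$ and $S'=Db+b\cos x$ are uniformly small, so $x\mapsto\bar x=x+S(x)$ is a diffeomorphism of $(0,\pi)$. Define
\begin{equation}
V(\bar x)=V_0(x)\,.\label{shear}
\end{equation}
Since $S$ is even in $v$, the two turning points of each orbit move by the same amount. Hence (\ref{width}) is preserved, and \emph{$V$ is an isochronous well with minimum $m^2$}.

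Differentiation shows that $V=V_0+F'$, where
\begin{gather*}
F(\bar x)=G(x)-\int_0^{S(x)}[V_0(x+y)-V_0(x)]\,dy\,,\\
F'(\bar x)=V_0(x)-V_0(\bar x)\,,\qquad F''(\bar x)=\frac{V_0'(x)}{1+S'(x)}-V_0'(\bar x)\,.
\end{gather*}
Inserting these formulas into $PF=\sin^2x\,F''+\sin x\cos x\,F'-F$ gives
\[
(PF)(\bar x)=-G(x)+\frac1{\sin x}\Big[K_1(x,b)+K_2(x,b)\frac{\tau S'}{1+S'}\Big]\,,\qquad K_1(x,0)=0\,.
\]
Here and below the $K_i$ are smooth in $x\in[0,\pi]$ and analytic in their other arguments near zero. This holds because $\sin\bar x/\sin x$, $\sin^2x\,V_0(\bar x)$ and $\sin^3x\,V_0'(\bar x)$ have these properties when $\bar x=x+b\sin x$. The part linear in $G$ is $PG$. Writing $\kappa$ for the shear in the coordinate $v$, we obtain
\begin{equation}
(PF)\circ\kappa=PG+Q(G)\,,\qquad \kappa-\id=b\,K_3(x,b)\,,\label{PF}
\end{equation}
where
\[
Q(G)=\frac{b^2K_4(x,b)+\tau S'K_5(x,b,S')}{\sin x}\,,\qquad K_5(x,0,0)=0\,.
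\]

The factor $\tau$ restores the derivative lost at the bottom of the well. To see this, consider
\[
\mathcal A=\{f\in H^{r-1}:\tau f\in H^r\}=\{f\in H^{r-1}:\tau D^{r-1}f\in H^1\}\,.
\]
It is a Banach algebra, by the Leibniz rule and the algebra property of $H^1$. It contains $H^r$, and smooth functions on $[0,\pi]$ act on it as multipliers. By (\ref{b}), $(\sin x)^{-1/2}S'\in\mathcal A$. We may therefore expand the $K_i$ in power series in $H^r$ and $\mathcal A$. Consequently \emph{the maps $G\mapsto\kappa-\id\in H^r$ and $G\mapsto Q(G)\in X^r$ are analytic near zero on the even subspace of $X^{r+2}$, and $Q$ vanishes to second order}.

We also need the usual estimates for compositions. Let $\kappa,\tilde\kappa$ be within a small distance $\varepsilon$ of the identity in $H^r$. Their inverses $\lambda,\tilde\lambda$ are then within $C\varepsilon$ of it. In the norms of any of the scales $X$, $X_+$, $H$,
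\begin{equation}
\begin{aligned}
\|f\circ\kappa\|_j&\le(1+C\varepsilon)\|f\|_j\,,&&0\le j\le r\,,\\
\|f\circ\kappa-f\circ\tilde\kappa\|_j&\le C\|f\|_{j+1}\|\kappa-\tilde\kappa\|_{H^j}\,,\quad&&1\le j\le r\,,\\
\|\lambda-\tilde\lambda\|_{H^j}&\le C\|\kappa-\tilde\kappa\|_{H^j}\,,&&1\le j<r\,.
\end{aligned}\label{comp}
\end{equation}
The first line follows from the chain rule and $H^1\subset L^\infty$, since the weights and the Jacobian change by factors $1+O(\varepsilon)$. The second follows by integrating $Df$ along the segment from $\tilde\kappa$ to $\kappa$. The third follows from the second and $(\lambda-\tilde\lambda)\circ\tilde\kappa=\lambda\circ\tilde\kappa-\lambda\circ\kappa$. In particular, (\ref{PF}) gives $PF\in X^r$. The formula for $F$ gives $F\in X^0$, and $P$ has no kernel there, so $F\in X^{r+2}$.

We are ready to solve $\mathcal E(F)=0$. Increasing $r$ if necessary, assume that it is even and at least $4$. We look for a real $f\in X_+^r$ and set
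\[
G=h_a+P^{-1}(f+f^-)\,.
\]
Let $\lambda=\kappa^{-1}$ and $\lambda_*(v)=-\lambda(-v)$. Then (\ref{PF}) reads
\begin{equation}
PF=Ph_a+f\circ\lambda+(f\circ\lambda_*)^-+Z\,,\qquad Z=(Ph_a)\circ\lambda-Ph_a+Q(G)\circ\lambda\,.\label{split}
\end{equation}
Using (\ref{contr}), (\ref{Pi}), (\ref{ha}) and $LR=1$, we find the identity
\[
\mathcal E(F)=LP^{-1}\Big\{f\circ\lambda-\mathcal M(f\circ\lambda_*)+P\Pi\big[P^{-1}Z+R\,\mathcal N(F)\big]\Big\}\,.
\]
It is therefore enough to find a fixed point of
\begin{equation}
\mathcal K_a(f)=\Big\{\mathcal M(f\circ\lambda_*)-P\Pi\big[P^{-1}Z+R\,\mathcal N(F)\big]\Big\}\circ\kappa\,.\label{K}
\end{equation}
Differences of compositions lose a derivative. We thus use the two-norm contraction method familiar from quasi-linear equations \cite{Ka}.

Let $|a|\le\varepsilon$ and $\|f\|_{+,r}\le\varepsilon$. Then $\|G\|_{r+2}$, $\|F\|_{r+2}$ and $\|\kappa-\id\|_{H^r}$ are $O(\varepsilon)$. Since $\|h_a\|_{r+3}\le C\varepsilon$, the bound on $Q$ and (\ref{comp}) give $\|Z\|_r\le C\varepsilon^2$. By (\ref{quad}) at order $r+2$, also $\|R\,\mathcal N(F)\|_{r+2}\le C\varepsilon^2$. Hence
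\begin{equation}
\|\mathcal K_a(f)\|_{+,r}\le q\,\|f\|_{+,r}+C\varepsilon^2\,.\label{self}
\end{equation}
Since $q<1$, the map preserves the ball of radius $\varepsilon$ when $\varepsilon$ is small.

Take two such pairs $(a,f)$ and $(\tilde a,\tilde f)$, and put $\delta=|a-\tilde a|+\|f-\tilde f\|_{+,r-2}$. Then $\|G-\tilde G\|_r\le C\delta$. Apply the statement on $\kappa$ and $Q$ with $r-2$ in place of $r$. The maps $\kappa,\lambda,\lambda_*$ change by $O(\delta)$ in $H^{r-2}$, and $Q$ changes by $O(\varepsilon\delta)$ in $X^{r-2}$. Every function composed with these maps in (\ref{split}) and (\ref{K}) has norm $O(\varepsilon)$ at order $r$. By (\ref{comp}), changing the inner map thus costs $O(\varepsilon\delta)$ at order $r-2$. It follows that
\[
\|F-\tilde F\|_r\le C\delta\,,\qquad\|Z-\tilde Z\|_{r-2}\le C\varepsilon\delta\,,\qquad\|R\,\mathcal N(F)-R\,\mathcal N(\tilde F)\|_r\le C\varepsilon\delta\,,
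\]
the last by (\ref{quad}). Altogether,
\begin{equation}
\|\mathcal K_a(f)-\mathcal K_{\tilde a}(\tilde f)\|_{+,r-2}\le q\,\|f-\tilde f\|_{+,r-2}+C\varepsilon\delta\,.\label{lip}
\end{equation}

By weak compactness, a closed ball of $X_+^r$ is complete in the norm of $X_+^{r-2}$. For small $\varepsilon$ the contraction principle gives a unique fixed point $f_a$ in the ball. The argument also applies with radius $|a|$. Thus (\ref{self}) and (\ref{lip}) give
\[
\|f_a\|_{+,r}\le C|a|^2\,,\qquad\|f_a-f_{\tilde a}\|_{+,r-2}\le C\varepsilon|a-\tilde a|\,.
\]
Let $V_a$ be the corresponding isochronous well (\ref{shear}). By (\ref{split}), $F=h_a+O(|a|^2)$ in $X^{r+2}$, and $F$ is Lipschitz in $a$ with values in $X^r$. Sobolev embedding shows that $V_a\in C^r(0,\pi)$ and that, uniformly in $x$,
\begin{equation}
V_a(x)=V_0(x)+\frac1{\sin x}\sum_{j=1}^Na_j\sin\Big[\xi_j\log\Big(\sqrt{\beta/\alpha}\,\tan\frac x2\Big)\Big]+O\Big(\frac{|a|^2}{(\sin x)^{3/2}}\Big)\,.\label{final}
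\end{equation}

Since $\mathcal E(F)=0$, every $k_n$ is an energy of $V_a$. There are no others. Indeed $|V_a-V_0|\le C|a|/\sin^2x$, so $V_a$ lies between the two wells (\ref{V0}) with parameters $\alpha^2\pm C|a|$, $\beta^2\pm C|a|$. By the min-max principle and (\ref{modes}), $|E_n-k_n|<\frac12$ for all $n$ when $a$ is small. The energy equal to $k_n$ must then be $E_n$. Therefore \emph{$V_a$ is exactly cyclic with offset $\mu$}.

Finally, the wells are distinct. The well determines $S$ through (\ref{shear}), hence it determines $DG$. The functions $\sin\xi_jv$ are linearly independent, so
\[
\|DG_a-DG_{\tilde a}\|_0\ge(C^{-1}-C\varepsilon)\,|a-\tilde a|\,.
\]
This proves (C). Moreover $V_a/V_0\to1$ at both ends. Thus no two members of the family are mirror images, and $V_a$ is not a P\"oschl-Teller well unless $a=0$.

\section{Generalization to four dimensions}

The new wells can be inserted into the recursive separation of variables used for superintegrable systems in \cite{EDN}. Let $V$ be any exactly cyclic well of class $C^2$, and consider
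\begin{equation}
ds^2=\frac{V(x)}{M^2\sin^2\theta}\left(dt^2-d\theta^2-\sin^2\theta\,dx^2-\cos^2\theta\,d\varphi^2\right)\,,\label{4d}
\end{equation}
with $0<\theta\le\pi/2$, $0<x<\pi$ and $\varphi$ an angle. The spatial metric in the bracket is that of a hemisphere of the round $\mathbb S^3$. For $V=m^2/\sin^2x$ the space-time is AdS$_4$.

The geodesics of a particle of mass $M$ are generated by
\[
H^2=p_\theta^2+\frac{K^2}{\sin^2\theta}+\frac{p_\varphi^2}{\cos^2\theta}\,,\qquad K=\sqrt{p_x^2+V(x)}\,.
\]
The quantity $K>0$ is conserved. Hence $\theta$ and $\varphi$ evolve as on a unit speed great circle of $\mathbb S^3$ whose other angular momentum is $K$. The pair $(x,p_x)$ follows the flow of $K$ for a time $\int K\,dt/(H\sin^2\theta)$. This integral is the remaining azimuth of the great circle, which advances by $2\pi$ in one revolution. Since the flow of $K$ has period $2\pi$, \emph{every timelike geodesic is periodic in $t$ with period $2\pi$}.

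After the usual rescaling, a conformally coupled field of mass $M$ obeys
\[
-\partial_t^2\Phi=\big(-\nabla^2_{\mathbb S^3}+1+V(x)/\sin^2\theta\big)\Phi\,.
\]
Write $\Phi$ as the $n$-th mode of $V$ times $e^{-iEt+il\varphi}(\sin\theta\cos\theta)^{-1/2}\,\Xi(\theta)$, with $l\in\mathbb Z$. Then
\[
-\partial_\theta^2\Xi+\Big[\frac{(n+\mu)^2-1/4}{\sin^2\theta}+\frac{l^2-1/4}{\cos^2\theta}\Big]\Xi=E^2\,\Xi\,.
\]
This is again a P\"oschl-Teller equation. Its regular solutions have $E=\mu+1+n+|l|+2j$, with $j=0,1,\dots$ Thus \emph{the spectrum is $\mu+1+n'$, $n'=0,1,\dots$, with the AdS$_4$ multiplicities $(n'+1)(n'+2)/2$}. For integer $\mu$ the identification $t\sim t+2\pi$ retains all timelike geodesics and all modes. By (C), for $m$ strictly inside (\ref{integer}) this holds for families of metrics (\ref{4d}) with arbitrarily many parameters.

\section{Conclusions}

For static confining wells we have replaced the semi-classical periodicity condition of \cite{D12} by exact statements. A common classical period and a harmonic quantum spectrum can coexist precisely in the range (\ref{window}), and strict PBCs are possible precisely for the masses (\ref{integer}). The symmetric case is rigid and gives AdS. In every other case each finite combination of the infinitesimal deformations (\ref{ha}) is tangent to a family of exact solutions. In particular, the classical periods at all energies together with the complete quantum spectrum do not determine a well, even locally.

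The construction works at a given value of Planck's constant and gives any prescribed finite smoothness. The size of the family may shrink as $N$ and $r$ grow. We have not shown that the new wells can be chosen analytic, and we have not treated gauge fields or self-interactions. Our results concern periodicity as a quantization condition, and are independent of the deterministic interpretation proposed in \cite{D12}.

\end{document}
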